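\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Analytic structure in second duals]{Gleason parts, point derivations, and peak points in second duals of uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that there is a nontrivial uniform algebra on a compact metrizable space whose second dual has only one-point Gleason parts and has no nonzero point derivations, bounded or not. The same is true of the algebra itself, of all its duals of even order, and of all its abstract Hardy algebras. In the opposite direction, the peak point conjecture is shown to be true for second duals: if every character of $A^{**}$ is a generalized peak point, then $A=C(X)$.
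\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed, point-separating, unital algebra $A$ of continuous complex functions on $X$. It is \emph{nontrivial} if it is smaller than $C(X)$. Much of the subject grew out of the expectation that nontriviality must come from holomorphic functions. The evidence one looks for in the maximal ideal space $\M_A$ is an analytic disc, or failing that a nontrivial Gleason part or a nonzero point derivation, or at the very least a point that is not a generalized peak point. Stolzenberg \cite{Stol} showed that discs need not be present, and Cole \cite{Cole} showed that each of the weaker signs can be missing as well. Cole, Ghosh, and Izzo \cite{CGI} gave a polynomial hull with no nontrivial parts and no nonzero bounded point derivations. Ghosh and Izzo \cite{GI} showed that parts and derivations can each occur without the other.

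These examples leave open the possibility that the missing structure is always there in the limit. The place to look for it is the second dual $A^{**}$. This is again a uniform algebra, and it is a standard tool in the study of $A$ \cite{CG,DU1,DU2,KR}. It can have much more analytic structure than $A$; for the disc algebra it has $H^\infty$ as a direct summand. Moreover, every nontrivial uniform algebra contains functions that behave approximately like the coordinate function on the circle (see \cite{Kis,GK} and Lemma~\ref{inner}), and weak-star compactness might be expected to turn these into true analytic structure. Cole's method of adjoining roots does not decide the matter, since a weak-star limit of square roots need not be a square root of the limit.

In this paper we determine which of the four signs of analyticity must appear in the second dual of a nontrivial uniform algebra. The answer is that the last one must, and the other three need not.

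\begin{theorem}\label{T1}
There is a nontrivial uniform algebra $A$ on a compact metrizable space such that neither $A$ nor $A^{**}$ has a nontrivial Gleason part or a nonzero point derivation, bounded or not. In particular, $\M_{A^{**}}$ contains no analytic disc.
\end{theorem}

\begin{theorem}\label{T2}
Let $A$ be a uniform algebra on $X$. If every point of $\M_{A^{**}}$ is a generalized peak point for $A^{**}$, then $A=C(X)$.
\end{theorem}

Thus the peak point conjecture, which Cole disproved, becomes true when its hypothesis is imposed on the second dual. No countability or regularity assumption is needed.

We will prove stronger forms of both theorems. A \emph{dual uniform algebra} is a weak-star closed unital subalgebra of a commutative von Neumann algebra $\LL$. A \emph{weak-star completion} of $A$ is the weak-star closure of $\pi(A)$, where $\pi:C(X)\to\LL$ is a unital $*$-homomorphism with weak-star dense range. The second dual is a weak-star completion. So is the abstract Hardy algebra $H^\infty(\mu)$, the weak-star closure of $A$ in $L^\infty(\mu)$, for every positive measure $\mu$ on $X$.

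\begin{theorem}\label{T3}
There is a logmodular uniform algebra $A$ on a compact metrizable space $X$, with $\M_A\neq X$, that has the following property. Let $B$ be $A$ itself, or any algebra obtained from $A$ by finitely many successive weak-star completions. Then every Gleason part for $B$ is a single point, and each element of each maximal ideal $M$ of $B$ is a sum of four products of two elements of $M$.

In particular, none of the algebras $A$, $A^{**}$, $A^{****},\ldots$, and none of the algebras $H^\infty(\mu)$ with $\mu$ a positive measure on $X$, has a nontrivial Gleason part or a nonzero point derivation.
\end{theorem}

\begin{theorem}\label{T4}
Let $B$ be a dual uniform algebra that is not self-adjoint. Then there are a function $G\in B$, a compact set $E\subset\M_B$, and a point $\phi\in\M_B$ such that $|G|=1$ on $E$, $G(\phi)=0$, and
\[
|f(\phi)|\leq\max_E|f|\qquad\text{for all $f\in B$}.
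\]
Consequently $\phi$ is not a generalized peak point, and $B$ is not normal on $\M_B$.
\end{theorem}

Ghosh and Izzo \cite{GI} record as open the question of whether a uniform algebra on a metrizable space can have a nonpeak point at which all point derivations, including the unbounded ones, vanish; see also \cite{CGI,DFP}. The case $B=A$ of Theorem~\ref{T3} shows that it can, as one sees by taking any point of $\M_A\sm X$. We do not know whether the algebra in Theorem~\ref{T3} can be taken to be finitely generated.

A single nontrivial dual algebra with only one-point parts is not hard to find, and we claim no novelty for that. In Varopoulos's algebra of bounded holomorphic martingales \cite{Var,Carne}, the elements with nonzero expectation have roots of all orders, because planar Brownian motion does not hit points. Theorem~\ref{T3} requires control of all measures at once, and of the unbounded derivations.

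The proof of Theorem~\ref{T3} combines two properties of an algebra. One is a weak form of Cole's condition that roots be dense. The other provides analytic cut-off functions. Such functions go back to Amar and Lederer \cite{AL} and Havin \cite{Havin}, and the weighted form we use is modeled on the work of Bourgain \cite{Bourgain} and Kislyakov (see \cite{GK}) on the disc algebra as a Banach space. The new points are that the two properties together pass to every weak-star completion, and that together they force exact factorization in every maximal ideal.

Section~\ref{prelim} contains terminology and background. Section~\ref{maj} treats the cut-off functions, and Section~\ref{none} shows that the two properties exclude parts and derivations. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{dual}, and Theorems~\ref{T2} and~\ref{T4} in Section~\ref{peak}.

\section{Preliminaries}\label{prelim}

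By a \emph{subalgebra} of $C(X)$ we always mean a closed subalgebra $A$ that contains the constants. It need not separate points, but it is a uniform algebra on a quotient of $X$, and also on $\M_A$. Weak-star completions of a subalgebra are defined as in the introduction. We write $\ball A$ for the closed unit ball of $A$, and $M_\phi$ for the kernel of $\phi\in\M_A$. Measures are finite regular Borel measures, and we identify them with functionals, writing $w(f)$ for $\int f\,dw$. Each $\phi\in\M_A$ is represented by a probability measure on $X$. The open unit disc is $\D$, its boundary is $\T$, and $m$ is normalized Lebesgue measure on $\T$.

A point $\phi\in\M_A$ is a \emph{generalized peak point} if for each neighborhood $U$ of $\phi$ in $\M_A$ some $f\in\ball A$ satisfies $f(\phi)=1$ and $|f|<1$ off $U$. The algebra is \emph{normal} on $\M_A$ if for any two disjoint closed subsets of $\M_A$ some member of $A$ is $0$ on one and $1$ on the other. It is \emph{logmodular} on $X$ if the functions $\log|f|$, with $f$ invertible in $A$, are dense in $C_\R(X)$.

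Two points $\phi,\psi\in\M_A$ belong to the same \emph{Gleason part} if $\|\phi-\psi\|<2$. By \cite[Lemma~2.6.1]{Browder}, this happens exactly when
\begin{equation}\label{part}
\sup\{\,|\psi(f)|:f\in\ball M_\phi\,\}<1.
\end{equation}
A \emph{point derivation} at $\phi$ is a linear functional $d$ on $A$, not assumed bounded, with $d(fg)=d(f)\phi(g)+\phi(f)d(g)$. It annihilates the constants and all products of two elements of $M_\phi$. So it is zero if these products span $M_\phi$.

We will use the theorem of Hoffman and Wermer \cite{HW}.

\begin{lemma}\label{HW}
If $A$ is a subalgebra of $C(X)$ and $\re A$ is uniformly closed, then $A$ is self-adjoint.
\end{lemma}

Suppose that $k\in A$ and $\re k\geq0$. By polynomial approximation on a half-disc, $A$ contains $(t+k)^{-1}$ for $t>0$ and $k^\gamma$ for $0<\gamma<1$. We have
\begin{equation}\label{cut}
\Bigl|\frac1{1+k}\Bigr|\leq\frac1{1+\re k}
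\qquad\text{and}\qquad
\Bigl|1-\frac1{1+k}\Bigr|\leq|k|.
\end{equation}
Put $\Phi(z)=2z/(1+z)$. If $0\leq t\leq1$ and $\re z\geq t$, then
\begin{equation}\label{trunc}
\re\Phi(z)\geq\frac{2t}{1+t}\geq t
\qquad\text{and}\qquad
|\Phi(z)|\leq2\min\{1,|z|\}.
\end{equation}

A commutative von Neumann algebra $\LL$ has two descriptions. It is $C(Y)$ for a compact space $Y$, and it is $L^\infty$ of a direct sum of finite measure spaces. The words ``almost everywhere'' refer to the second description. The \emph{normal} functionals on $\LL$ are the weak-star continuous ones, that is, those given by $L^1$ densities. The algebra $C(X)^{**}$ is a commutative von Neumann algebra, and $A^{**}$ is the weak-star closure of $A$ in it. We need the following standard facts.
\begin{enumerate}
\item[(a)] A bounded sequence that converges almost everywhere converges weak-star.
\item[(b)] If $w\geq0$ is normal, then $f\mapsto w(|f|^6)$ is weak-star lower semicontinuous.
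\item[(c)] If $w\geq0$ is normal, then each element of the weak-star closure of a convex set is a limit in $L^2(w)$ of elements of the set (Mazur's theorem).
\item[(d)] Each positive functional on $\LL$ is a sum $w_1+w_2$ of positive functionals such that $w_1$ is normal and $w_2(p_\alpha)=0$ for some net of projections $p_\alpha$ increasing to $1$ \cite[Sections~III.2 and~III.3]{Tak}.
\end{enumerate}

The next lemma lets us patch together countably many elements of a dual algebra.

\begin{lemma}\label{patch}
Let $B$ be a dual uniform algebra, and let $s\in B$ take its values in the closed sector $|\arg z|\leq\theta$, where $\theta\leq\pi/2$. Let $\infty=t_0>t_1>t_2>\cdots>0$, and let $g_0,g_1,\ldots\in\ball B$. Then there is $G\in B$ with $\|G\|\leq\sec^2(\theta/2)$ such that, for every $l\geq0$,
\[
|G-g_l|\leq3\Bigl(\frac{|s|}{t_l}+\frac{t_{l+1}}{|s|}\Bigr)
\quad\text{almost everywhere on $\{s\neq0\}$}.
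\]
\end{lemma}

\begin{proof}
Put $e_t=s/(s+t)$, $e_\infty=0$, and $\chi_l=e_{t_{l+1}}-e_{t_l}$. Since $|s+t|\geq(|s|+t)\cos(\theta/2)$,
\[
|\chi_l|\leq\sec^2(\theta/2)\int_{t_{l+1}}^{t_l}\frac{|s|}{(|s|+t)^2}\,dt.
\]
Therefore $\sum_l|\chi_l|\leq\sec^2(\theta/2)\leq2$, and $G=\sum_l\chi_lg_l$ belongs to $B$ by (a). The same estimate gives
\[
\sum_{j<l}|\chi_j|\leq\frac{2|s|}{t_l}
\qquad\text{and}\qquad
\sum_{j>l}|\chi_j|\leq\frac{2t_{l+1}}{|s|}.
\]
Finally $|1-\chi_l|\leq|e_{t_l}|+|1-e_{t_{l+1}}|\leq|s|/t_l+t_{l+1}/|s|$.
\end{proof}

\section{Analytic majorants}\label{maj}

Call a finite tuple $(v_1,\ldots,v_n)$ of nonnegative functions \emph{admissible} if $\sum v_j^6\leq1$. The exponent $6$ is only a convenience.

\begin{definition}
A subalgebra $A$ of $C(X)$ has the \emph{majorant property} if there is a constant $K$ such that for every $n$ and every admissible tuple $(v_1,\ldots,v_n)$ in $C(X)$ there are $k_1,\ldots,k_n\in A$ with
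\[
\re k_j\geq v_j\quad(1\leq j\leq n)
\qquad\text{and}\qquad
\sum_{j=1}^n|k_j|^6\leq K.
\]
\end{definition}

The set $\{t\in[0,\infty)^n:\sum t_j^6\leq1\}$ is closed and convex, so the nearest point projection of $\R^n$ onto it does not increase distances. Hence, if an admissible tuple is approximated by tuples of real functions from some $C^*$-algebra, uniformly or in $L^2$, then the approximating tuples can be taken to be admissible.

\begin{lemma}\label{Hinfty}
The subalgebra $H^\infty$ of $L^\infty(\T)$ has the majorant property.
\end{lemma}

\begin{proof}
Fix an admissible tuple $(v_j)$, in which we may assume no $v_j$ is zero. Let $\mathcal K$ be the set of tuples $(k_j)$ in $H^\infty$ with $\|k_j\|\leq2$ and $\re k_j\geq v_j$. This set is convex and weak-star compact. The quantity $\int\sum|k_j|^6w\,dm$ is convex and weak-star lower semicontinuous in $(k_j)$, and it is affine in the probability density $w$. By the minimax theorem \cite{Fan}, it is enough to find, for each $w$, a tuple in $\mathcal K$ for which this quantity is at most $4^7$.

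For nonzero $u\geq0$ in $L^2$, let $\mathcal Hu$ be the function in $H^2$ that is real at the origin and has real part $u$ on $\T$. It has positive real part in $\D$, and $\|\mathcal Hu\|_2^2\leq2\|u\|_2^2$. Set
\[
g=\mathcal H(w^{1/2}),\qquad h_j=\mathcal H(v_j^3|g|),\qquad\kappa_j=(h_j/g)^{1/3}.
\]
The function $\kappa_j$ is holomorphic in $\D$ and satisfies $|\arg\kappa_j|<\pi/3$. Almost everywhere on $\T$ we have $|\kappa_j|\geq v_j$, and hence $\re(2\kappa_j)\geq v_j$. Since $w\leq|g|^2$,
\[
\int\sum|\kappa_j|^6w\,dm\leq\sum\int|h_j|^2\,dm\leq2\int\sum v_j^6\,|g|^2\,dm\leq4.
\]
By (\ref{trunc}), the functions $k_j=\Phi(2\kappa_j)$ form a tuple in $\mathcal K$ and satisfy $|k_j|\leq4|\kappa_j|$.
\end{proof}

The majorant property will be used through the following consequence. The proof is the separation argument of the Pietsch domination theorem.

\begin{lemma}\label{dom}
Let $A\subset C(X)$ have the majorant property, and let $w$ be a positive measure on $X$. Then there is a positive measure $\tilde w$ on $X$ such that for every nonnegative $v\in C(X)$,
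\begin{equation}\label{domeq}
\inf\{\,w(|k|^6):k\in A,\ \re k\geq v\,\}\leq\tilde w(v^6).
\end{equation}
If $C(X)$ is a von Neumann algebra, $A$ is weak-star closed, and $w$ is normal, then $\tilde w$ can be taken to be normal.
\end{lemma}

\begin{proof}
We may assume $\|w\|=1$. For nonnegative $u\in C(X)$, let $c(u)$ be the left side of (\ref{domeq}) with $v=u^{1/6}$. Then $c(tu)=t\,c(u)$ for $t\geq0$, and the majorant property gives $\sum c(u_j)\leq K\|\sum u_j\|$. If $c$ vanishes identically, take $\tilde w=0$. Otherwise the set
\[
P=\Bigl\{\,\sum_{j=1}^n u_j:n\in\N,\ u_j\geq0,\ \sum_{j=1}^n c(u_j)\geq K\Bigr\}
\]
is nonempty and convex, and it misses the open convex set $\{u\in C_\R(X):\max u<1\}$. A functional separating the two sets is positive, so there is a probability measure $\tau$ with $\tau\geq1$ on $P$. By homogeneity $c(u)\leq K\tau(u)$ for all $u\geq0$. Take $\tilde w=K\tau$.

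For the last assertion, write $K\tau=w_1+w_2$ as in (d). Let $0\leq v\leq1$ and $\vep>0$. There are $k_\alpha\in A$ with $\re k_\alpha\geq p_\alpha v$ and $w(|k_\alpha|^6)\leq w_1(v^6)+\vep$. By (\ref{trunc}) and (b), a weak-star cluster point $k$ of the bounded net $\Phi(k_\alpha)$ satisfies $\re k\geq v$ and $w(|k|^6)\leq2^6(w_1(v^6)+\vep)$. Since (\ref{domeq}) is homogeneous in $v$, it holds with $\tilde w=2^6w_1$.
\end{proof}

From now on $\tilde w$ denotes a measure associated with $w$ by this lemma, chosen normal in the situation of the last assertion.

\section{Absence of nontrivial Gleason parts and\\ nonzero point derivations}\label{none}

\begin{definition}
A subalgebra $A$ of $C(X)$ has the \emph{root property} if for every $f\in\ball A$, every $N\in\N$, every positive measure $w$ on $X$, and every $\vep>0$, there is $g\in\ball A$ with $w(|f-g^N|)<\vep$.
\end{definition}

Because the functions involved are bounded, it makes no difference whether the approximation is in measure, in $L^1(w)$, or in $L^6(w)$. The goal of this section is the following theorem.

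\begin{theorem}\label{nostructure}
Let $A\subset C(X)$ have the majorant property and the root property. Then every Gleason part for $A$ is a single point, and for every $\phi\in\M_A$ each element of $M_\phi$ is a sum of four products of two elements of $M_\phi$.
\end{theorem}

In the next three lemmas $A$ is as in the theorem, $\phi\in\M_A$ is fixed, and $M=M_\phi$.

\begin{lemma}\label{rootsM}
Let $w$ be a positive measure on $X$, let $f\in\ball M$, and let $N\in\N$. Then there are $g_n\in\ball M$ with $g_n^N\to f$ in $L^6(w)$.
\end{lemma}

\begin{proof}
Apply the root property to the sum of $w$ and a representing measure for $\phi$. This gives $g_n\in\ball A$ with $g_n^N\to f$ in $L^6(w)$ and $\phi(g_n)\to0$. Replace $g_n$ by $(g_n-\phi(g_n))/(1+|\phi(g_n)|)$.
\end{proof}

Next we show that finitely many elements of $M$ have an approximate common divisor.

\begin{lemma}\label{divisor}
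Let $w$ be a positive measure on $X$, let $f_1,\ldots,f_r\in M$, and let $\vep>0$. Then there are $\rho\in\ball M$ and $Q_1,\ldots,Q_r\in A$ with $\|f_j-\rho Q_j\|_{L^6(w)}<\vep$ for each $j$.
\end{lemma}

\begin{proof}
It is enough to treat $r=2$. Indeed, given $\rho$ and $Q_j$ for $f_1,\ldots,f_{r-1}$, one applies the case $r=2$ to $\rho$ and $f_r$, with a sufficiently small error. We may also assume $\|w\|=1$ and $\|f_j\|\leq1$.

Choose $N$ with $(N+1)^{-1/6}<\vep/2$. By Lemma~\ref{rootsM} there are $g_1,g_2\in\ball M$ with $\|f_j-g_j^N\|_{L^6(w)}<\vep/2$. For $\lambda\in\T$ put
\[
E_\lambda=\frac1{N+1}\sum_{l=0}^Ng_1^{N-l}(\lambda g_2)^l.
\]
At each point of $X$ we have $|E_\lambda|\leq1$ and $\int|E_\lambda|^2\,dm(\lambda)\leq1/(N+1)$. Hence $\|E_\lambda\|_{L^6(w)}<\vep/2$ for some $\lambda$. Both $g_1^N-E_\lambda$ and $g_2^N-\lambda^{-N}E_\lambda$ are multiples in $A$ of $\rho=(g_1-\lambda g_2)/2$.
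\end{proof}

With the help of a cut-off function, and at the price of a second generator, the approximation can be made uniform and the quotients bounded.

\begin{lemma}\label{two}
Let $f_1,\ldots,f_r\in M$, and let $\vep>0$. Then there are $\xi,\eta\in M$ and $h_1,\ldots,h_r\in A$ such that $\|\xi\|\leq1$, $\|\eta\|\leq3$, $\|h_j\|\leq32\|f_j\|$, and
\[
\|f_j-\xi^2h_j-\eta^2f_j\|<\vep\qquad(1\leq j\leq r).
\]
\end{lemma}

\begin{proof}
We may assume $\|f_j\|=1$ for each $j$. Fix $0<\delta<\min\{1,\vep/8\}$, and let $w$ be a representing measure for $\phi$. By Lemma~\ref{divisor} there are $\rho\in\ball M$ and $Q_j\in A$ with $\|f_j-\rho Q_j\|_{L^6(\tilde w)}<\delta/(2r)$. Choose $N>2$ with $\|Q_j\|^{2/N}\leq2$ for each $j$. By Lemma~\ref{rootsM} the same inequalities hold with $\rho$ replaced by $\xi^N$, for some $\xi\in\ball M$. Then
\[
v=\delta^{-1}\sum_j|f_j-\xi^NQ_j|
\]
satisfies $\tilde w(v^6)<2^{-6}$. So there is $k\in A$ with $\re k\geq v$ and $w(|k|)<1/2$.

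Put $e=(1+k)^{-1}$. By (\ref{cut}) we have $\|e\|\leq1$, $|\phi(e)|\geq1/2$, and $\|ef_j-e\xi^NQ_j\|\leq\delta$. In particular $\|e\xi^NQ_j\|\leq2$, so the functions $q_j=e\xi^{N-2}Q_j$ satisfy
\[
|q_j|=|e\xi^NQ_j|^{1-2/N}\,|eQ_j|^{2/N}\leq4.
\]
Set $\eta=1-e/\phi(e)$ and $b=(1+\eta)/\phi(e)$. Then $\eta\in M$, $\|\eta\|\leq3$, $\|b\|\leq8$, and $1-\eta^2=be$. With $h_j=bq_j$ we get
\[
\|f_j-\xi^2h_j-\eta^2f_j\|=\|b(ef_j-e\xi^NQ_j)\|\leq8\delta<\vep.\qedhere
\]
\end{proof}

The last lemma converts approximate factorization into exact factorization. As in Cohen's factorization theorem, the factors are obtained by successive small corrections. Here an invertible matrix takes the place of the approximate identity.

\begin{lemma}\label{factor}
Let $M$ be a closed ideal in a commutative unital Banach algebra $A$, and let $C\geq1$. Suppose that for all $f_1,f_2,f_3\in M$ and $\vep>0$ there are $\xi,\eta\in M$ of norm at most $C$, and $a_j,b_j\in A$ of norm at most $C\|f_j\|$, such that
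\[
\|f_j-\xi^2a_j-\eta^2b_j\|<\vep\qquad(j=1,2,3).
\]
Then each $F\in M$ is a sum of four products of two elements of $M$.
\end{lemma}

\begin{proof}
All matrices have entries in $A$. The norm of a matrix is the sum of the norms of its entries, a superscript $t$ denotes the transpose, and $I$ is the $2\times2$ identity. Let $\mathcal X$ be the set of columns with two entries in $M$ and norm at most $2C$. Put $L=4C^3$.

Let $x\in\mathcal X$, $R\in M$, and $\vep>0$. Apply the hypothesis to $R$ and the two entries of $x$, and set $y=(\xi,\eta)^t\in\mathcal X$. We obtain $2\times2$ matrices $H$ and $Q$ with
\begin{equation}\label{step}
\|H\|\leq L,\quad\|Q\|\leq L\|R\|,\quad\|x-Hy\|<\vep,\quad\|R-y^tQy\|<\vep.
\end{equation}

By a \emph{stage} we mean a triple $(x,T,S)$, where $x\in\mathcal X$, $T$ is an invertible $4\times4$ matrix, and $S$ is a $4\times2$ matrix. Write
\[
T=\begin{pmatrix}U&V\end{pmatrix},\qquad T^{-1}=\begin{pmatrix}U'\\V'\end{pmatrix},
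\]
with $U,V$ of size $4\times2$ and $U',V'$ of size $2\times4$. Associate with the stage
\[
u=Ux,\qquad\alpha=Sx,\qquad R=F-\alpha^tu.
\]
The columns $u$ and $\alpha$ have four entries each, all in $M$, and $R$ is in $M$.

Suppose that $T$, $T^{-1}$, $S$, and $R$ have norm at most $\Lambda$, and let $\delta,\vep\in(0,1]$. Choose $y,H,Q$ as in (\ref{step}), and define a new stage $(y,T_+,S_+)$ by
\[
T_+=T\begin{pmatrix}H&I\\\delta I&0\end{pmatrix},\qquad
S_+=SH+\Delta,\qquad
\Delta^t=\delta^{-1}QV'-\delta V^tSU'.
\]
The matrix $T_+$ is invertible because
\[
\begin{pmatrix}H&I\\\delta I&0\end{pmatrix}^{-1}
=\begin{pmatrix}0&\delta^{-1}I\\I&-\delta^{-1}H\end{pmatrix}.
\]
The norms of $T_+$, $T_+^{-1}$, and $S_+$ are at most some number $\Lambda_+(\Lambda,\delta)\geq\Lambda$, which depends on $L$ but \emph{not on $\vep$}.

We have $U_+=UH+\delta V$. Hence $U'U_+=H$ and $V'U_+=\delta I$, and so
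\[
S_+^tU_+=H^tS^tUH+Q+\delta\,(H^tS^tV-V^tSH).
\]
The last matrix is skew-symmetric. Therefore
\[
\alpha_+^tu_+=(Hy)^tS^tU(Hy)+y^tQy,
\qquad\text{while}\qquad
F=x^tS^tUx+R.
\]
From these formulas and (\ref{step}) we get
\begin{align*}
\|R_+\|&\leq\vep+(2L+1)\Lambda^2\vep,\\
\|u_+-u\|&\leq\Lambda\vep+L\Lambda\delta,\\
\|\alpha_+-\alpha\|&\leq\Lambda\vep+L^2\Lambda\|R\|/\delta+L\Lambda^3\delta.
\end{align*}

Start from the stage with $x=0$, $S=0$, and $T$ the identity. Define in advance
\[
\Lambda_0=\max\{4,\|F\|\},\qquad\delta_n=2^{-n}\Lambda_n^{-3},\qquad\Lambda_{n+1}=\Lambda_+(\Lambda_n,\delta_n).
\]
Pass from stage $n$ to stage $n+1$ using $\delta=\delta_n$ and a number $\vep\leq2^{-n}/\Lambda_n$ so small that $\|R_{n+1}\|\leq2^{-n-1}\delta_{n+1}/\Lambda_{n+1}$. Then $\sum\|u_{n+1}-u_n\|$ and $\sum\|\alpha_{n+1}-\alpha_n\|$ converge, and $R_n\to0$. The limits $u$ and $\alpha$ have entries in $M$ and satisfy $F=\alpha^tu$.
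\end{proof}

\begin{proof}[Proof of Theorem~\ref{nostructure}]
Let $\phi$ and $\psi$ be distinct points of $\M_A$, and choose $f\in\ball M_\phi$ with $\psi(f)\neq0$. Lemma~\ref{rootsM}, with $w$ a representing measure for $\psi$, shows that the supremum in (\ref{part}) is at least $|\psi(f)|^{1/N}$ for every $N$. So $\phi$ and $\psi$ lie in different parts. The assertion about products follows from Lemmas~\ref{two} and~\ref{factor}.
\end{proof}

\section{Dual algebras with no analytic structure}\label{dual}

The next theorem is the key to Theorem~\ref{T3}. The difficulty is that the root property concerns all positive functionals, whereas weak-star density gives information only about the normal ones.

\begin{theorem}\label{stable}
Let $A\subset C(X)$ have the majorant property and the root property. Then every weak-star completion $B\subset\LL$ of $A$ has both properties.
\end{theorem}

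\begin{proof}
Let $\pi:C(X)\to\LL$ be the homomorphism defining $B$.

\smallskip
\emph{Step 1: $B$ has the majorant property.}
Let $(v_j)$ be an admissible tuple in $\LL$. By (c) and the remark preceding Lemma~\ref{Hinfty}, there is a net of admissible tuples $(v_{j,\alpha})$ in $C(X)$ such that $\pi(v_{j,\alpha})\to v_j$ in $L^2(w)$ for every normal $w\geq0$. Let $k_{j,\alpha}\in A$ be given by the majorant property, and let $(k_j)$ be a weak-star cluster point of the tuples $(\pi(k_{j,\alpha}))$. Then $\re k_j\geq v_j$, and $\sum|k_j|^6\leq K$ by (b).

We can now apply Lemma~\ref{dom} to $B$. For the rest of the proof, fix $F\in\ball B$ and $N\in\N$.

\smallskip
\emph{Step 2: If $w\geq0$ is normal, then $F$ is a limit in $L^6(w)$ of $N$th powers of elements of $\ball B$.}
Put $\mu=w+\tilde w$. By (c), $F$ is a limit in $L^2(\mu)$ of elements of $\pi(A)$, though we have no bound on their norms. Apply the root property of $A$, for the measure $\mu\circ\pi$, to scalar multiples of these elements. This gives $g_n\in\pi(A)$ with $g_n^N\to F$ in $L^2(\mu)$.

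Let $v_n=\log^+|g_n|$. Since $|F|\leq1$,
\[
v_n^3\leq6(e^{v_n}-1)\leq6|g_n^N-F|,
\]
so $\tilde w(v_n^6)\to0$. Choose $k_n\in B$ with $\re k_n\geq v_n$ and $w(|k_n|^6)\to0$. The functions $e^{-k_n}g_n$ lie in $\ball B$, and their $N$th powers converge to $F$ in $w$-measure, hence in $L^6(w)$.

\smallskip
\emph{Step 3: There is a family of orthogonal projections $p_i\in B$ with sum $1$, each of which is the support of a normal state.}
Let $w_0$ be a normal state, and put $w_{n+1}=w_n+\tilde w_n$. Let $w=\sum c_nw_n$, where the $c_n>0$ make the series converge in norm, and let $p$ be the support projection of $w$. Since $\tilde w_n(1-p)=0$, there are $k_n\in B$ with
\[
\re k_n\geq n(1-p)\qquad\text{and}\qquad w_n(|k_n|^6)<1/n.
\]
By (\ref{cut}), the functions $(1+k_n)^{-1}$ tend to $0$ uniformly where $p=0$. They tend to $1$ in $w_j$-measure for every $j$, and hence in $w$-measure. So they converge weak-star to $p$, and $p\in B$.

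Now take a maximal orthogonal family of projections in $B$ that are supports of normal states. Suppose that $q=1-\sum p_i$ is nonzero. Choose $w_0$ above with $w_0(q)=1$. Then $pq$ belongs to $B$ and is the support of the nonzero normal functional $qw$. This contradicts maximality.

\smallskip
\emph{Step 4: There are $s\in B$, with $\re s\geq0$ and $s\neq0$ almost everywhere, and $g_n\in\ball B$, such that $\|s(F-g_n^N)\|\leq1/n$ for all $n$.}
Let $p_i$ be the support of the normal state $\sigma_i$. By Step~2, applied to $\tilde\sigma_i$, there is $g_{i,n}\in\ball B$ such that $v_{i,n}=n|F-g_{i,n}^N|$ satisfies $\tilde\sigma_i(v_{i,n}^6)<2^{-6n}$. Hence there is $k_{i,n}\in B$ with $\re k_{i,n}\geq v_{i,n}$ and $\sigma_i(|k_{i,n}|)<2^{-n}$. The series $\sum_nk_{i,n}$ converges absolutely almost everywhere on the set where $p_i=1$. By (a), the function
\[
s_i=p_i\Bigl(1+\sum_nk_{i,n}\Bigr)^{-1}
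\]
belongs to $\ball B$. It has nonnegative real part, it is nonzero almost everywhere on the set where $p_i=1$, and $|s_i|\,v_{i,n}\leq1$. Put $s=\sum_is_i$ and $g_n=\sum_ip_ig_{i,n}$.

\smallskip
\emph{Step 5: $B$ has the root property.}
Let $0<\vep<1$ and $L\in\N$. Replace $s$ by $s^\gamma$ with $\gamma>0$ small, so that $s$ takes its values in a sector $|\arg z|\leq\theta$ with $\sec^2(\theta/2)\leq1+\vep$. By Step~4, for each $t>0$ there is $g\in\ball B$ with $|F-g^N|\leq\vep$ on $\{|s|\geq t\}$.

Fix $c\in\{1,\ldots,L\}$. Put $t_0=\infty$, and $t_l=\vep^{2(c+(l-1)L)}$ for $l\geq1$. For each $l\geq0$ choose $h_l\in\ball B$ with $|F-h_l^N|\leq\vep$ on $\{|s|\geq t_{l+1}\}$. Apply Lemma~\ref{patch} to $s$, $(t_l)$, and $(h_l)$, and divide the resulting function by $1+\vep$. Call the quotient $G_c$. Then $G_c\in\ball B$.

Let $Z_c$ be the set where $|s|$ lies in one of the intervals $(\vep t_l,t_l/\vep)$, $l\geq1$. At almost every point outside $Z_c$ there is an $l\geq0$ with $t_{l+1}/\vep\leq|s|\leq\vep t_l$. At such a point $|G_c-h_l|\leq7\vep$, and hence $|F-G_c^N|\leq(7N+1)\vep$.

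The intervals $(\vep^{2j+1},\vep^{2j-1})$ are pairwise disjoint, so the sets $Z_1,\ldots,Z_L$ are pairwise disjoint. Consequently
\[
\frac1L\sum_{c=1}^L|F-G_c^N|\leq(7N+1)\vep+\frac2L.
\]
This is an inequality in $\LL$. So for every state $W$ on $\LL$, normal or not, some $c$ satisfies $W(|F-G_c^N|)\leq(7N+1)\vep+2/L$.
\end{proof}

It remains to produce a nontrivial algebra with both properties. We adjoin roots, as Cole did, but we do so by passing to universal covers. This keeps us inside $H^\infty$ at every stage, where Lemma~\ref{Hinfty} is available.

We recall two classical facts. First, if $\omega$ is a nonconstant inner function, then $f\mapsto f\circ\omega$ is an isometric unital $*$-endomorphism of $L^\infty(\T)$. It maps $H^\infty$ into itself, and there it agrees with composition in the disc \cite{Nord}. Second, if $Z$ is a closed discrete subset of $\D$, then a universal covering map $\omega:\D\to\D\sm Z$ is inner. Indeed, a radial limit of a covering map cannot lie in the covered domain, and each of the countably many points of $Z$ is a radial limit only on a null set.

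\begin{theorem}\label{example}
There is a logmodular uniform algebra $A$ on a compact metrizable space $X$, with $\M_A\neq X$, that has the majorant property and the root property.
\end{theorem}

\begin{proof}
We construct separable subalgebras $A_n$ of $H^\infty$, and nonconstant inner functions $\omega_n$, with $A_n\circ\omega_n\subset A_{n+1}$. Let $C_n$ denote the $C^*$-subalgebra of $L^\infty(\T)$ generated by $A_n$. When $A_n$ has been defined, fix a dense sequence $(f_{n,j})_{j\geq0}$ in $A_n\sm\{0\}$.

Let $A_0$ be the disc algebra. Suppose that $A_0,\ldots,A_n$ and $\omega_0,\ldots,\omega_{n-1}$ have been defined. Let $\mathcal F_n$ be the finite set of nonzero functions
\[
f_{l,j}\circ\omega_l\circ\cdots\circ\omega_{n-1}\in A_n\qquad(0\leq l,j\leq n).
\]
Let $Z$ be the union of their zero sets in $\D$, and let $\omega_n$ be a universal covering map of $\D\sm Z$. For $f\in\mathcal F_n$ the function $f\circ\omega_n$ has no zeros, so it has roots of all orders in $H^\infty$. Let $A_{n+1}$ be the subalgebra generated by $A_n\circ\omega_n$ and the following countably many functions.
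\begin{enumerate}
\item[(i)] An $N$th root of $f\circ\omega_n$, for each $f\in\mathcal F_n$ and each $N\in\N$.
\item[(ii)] The functions $k_j\circ\omega_n$, where the $k_j\in H^\infty$ are given by Lemma~\ref{Hinfty} for the tuple $(v_j)$. Here $(v_j)$ runs through a countable dense set of admissible tuples in $C_n$ of each length.
\item[(iii)] The functions $g\circ\omega_n$ and $(1/g)\circ\omega_n$, where $g$ is an outer function with $\log|g|=u$ on $\T$. Here $u$ runs through a countable dense set of real functions in $C_n$.
\end{enumerate}

The direct limit of the $C_n$, under composition with the $\omega_n$, is a separable commutative unital $C^*$-algebra. So it is $C(X)$ for a compact metrizable space $X$. Let $A$ be the closure in $C(X)$ of the union of the $A_n$. Since $A$ generates $C(X)$ as a $C^*$-algebra, it is a uniform algebra on $X$. By (iii) it is logmodular.

By (i), the $N$th powers are uniformly dense in $A$ for every $N$. Hence the $N$th powers of elements of $\ball A$ are uniformly dense in $\ball A$, and $A$ has the root property.

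An admissible tuple in $C(X)$ can be approximated uniformly, to within any $\vep>0$, by one of the tuples in (ii). The functions $k_j+\vep$ then have real parts that majorize the given tuple, and $\sum|k_j+\vep|^6\leq4^7+1$ if $\vep$ is small. So $A$ has the majorant property.

Finally, the coordinate function $z\in A_0$ has modulus $1$ on $X$. Its image in $A_n$ is a nonconstant inner function, whose modulus has infimum $0$ on $\D$. Therefore $\|1-zg\|\geq1$ for all $g\in A_n$, and hence for all $g\in A$. Thus $z$ is not invertible in $A$, and it vanishes at some point of $\M_A\sm X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T3}]
Take $A$ from Theorem~\ref{example}. It is nontrivial because $\M_A\neq X$. By Theorem~\ref{stable} and induction, every algebra obtained from $A$ by finitely many weak-star completions has the majorant property and the root property. Now apply Theorem~\ref{nostructure}. An analytic disc would lie in a single Gleason part, so there are no discs.
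\end{proof}

\section{Nonpeak points in dual algebras}\label{peak}

Throughout this section $B\subset\LL$ is a dual uniform algebra that is not self-adjoint. For a functional $\nu$ on $\LL$, let $\|\nu\|_B$ be the norm of its restriction to $B$.

The first lemma provides approximate substitutes for the coordinate function on the circle and for Lebesgue measure. Approximate inner functions of this kind underlie Kislyakov's theorem that nontrivial uniform algebras are uncomplemented \cite{Kis,GK}. We claim no novelty for the lemma, but we give a proof in the form we need.

\begin{lemma}\label{inner}
There are functions $F_n\in\ball B$ and normal states $\sigma_n$ such that $\sigma_n(|F_n|)\to1$ and $\|F_n\sigma_n\|_B\to0$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$. We claim that there is $f\in B$ whose real part $u$ satisfies $\|u\|\leq1$ and $\dist(u,B)>1-\eta$. If not, then for each $u\in\re B$ there is $g\in B$ with $\|u-g\|\leq(1-\eta/2)\|u\|$, and hence with $\|g\|\leq2\|u\|$. Repeating this with $u-\re g$ and summing a geometric series, we find $g'\in B$ with $\re g'=u$ and $\|g'\|\leq4\|u\|/\eta$. Then $\re B$ is closed, contrary to Lemma~\ref{HW}.

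Since $B$ is weak-star closed, there is a normal functional $\mu$ of norm $1$ that annihilates $B$ and has $\mu(u)>1-\eta$. Write $\mu=h\sigma$, with $\sigma$ a normal state and $|h|=1$. Then
\[
\sigma(1-|u|)<\eta\qquad\text{and}\qquad\sigma(|h-u|^2)<2\eta.
\]
Let $p$ be the characteristic function of $\{u>0\}$, and let $\eta'=\eta+\sqrt{2\eta}$. The distance in $L^1(\sigma)$ from $h$ to $2p-1$ is at most $\eta'$. So
\[
\bigl|\sigma(pg)-\sigma((1-p)g)\bigr|\leq\eta'\|g\|\qquad\text{for all $g\in B$}.
\]
In particular $|2\sigma(p)-1|\leq\eta'$.

Put $t=\eta^{-1/2}$ and $F=\exp(t(f-1))\in\ball B$. Where $p=0$ we have $|F|\leq e^{-t}$, and where $p=1$ we have $1-|F|\leq t(1-|u|)$. Consequently
\[
\|Fp\sigma\|_B\leq\eta'+e^{-t}\qquad\text{and}\qquad\sigma\bigl(p(1-|F|)\bigr)\leq\eta^{1/2}.
\]
Use the state $p\sigma/\sigma(p)$, and let $\eta\to0$.
\end{proof}

Next we move these functions onto sets that are negligible for a given measure.

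\begin{lemma}\label{local}
Let $w\geq0$ be normal, and let $\vep>0$. Then there are $G\in\ball B$, $k\in B$, and a normal functional $\nu$ such that
\begin{enumerate}
\item[(i)] $\|\nu\|<1+\vep$, $\|\nu\|_B<\vep$, and $|\nu(\overline G)-1|<\vep$;
\item[(ii)] $\re k\geq0$ and $w(|k|)<\vep$;
\item[(iii)] $|\nu|\bigl(\{\re k\leq1/\vep\}\bigr)<\vep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa(z)=2\vep^{-1}t/(1+t-z)$, with $t>0$ so small that $\|w\|\int|\kappa|\,dm<\vep$. Then $\re\kappa\geq0$ on $\overline\D$ and $\kappa(1)=2/\vep$. Take $F_n$ and $\sigma_n$ from Lemma~\ref{inner}. For $|z|\leq1$, subharmonicity gives $\int|\kappa(\zeta z)|\,dm(\zeta)\leq\int|\kappa|\,dm$. So, after multiplying each $F_n$ by a suitable constant of modulus $1$, we may assume that $w(|\kappa(F_n)|)<\vep$.

The distributions of the $F_n$ with respect to the $\sigma_n$ are probability measures on $\overline\D$. They converge weak-star to $m$, because every cluster point is carried by $\T$ and annihilates $z^j$ for all $j\geq1$.

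For $0<r<1$ put
\[
b(z)=\frac{z-r}{1-rz}\qquad\text{and}\qquad q(z)=\frac{(1-r^2)z}{(1-rz)^2}.
\]
On $\T$, both $\overline b\,q$ and $|q|$ equal the Poisson kernel for the point $r$. Choose $r$ so close to $1$ that the integral of $|q|$ over $\T\cap\{\re\kappa\leq1/\vep\}$ is less than $\vep$. Let
\[
G=b(F_n),\qquad k=\kappa(F_n),\qquad\nu=q(F_n)\,\sigma_n.
\]
Then (ii) holds. As $n\to\infty$ we have $\|\nu\|\to1$ and $\nu(\overline G)\to1$. Also $\|\nu\|_B\to0$, since $q(0)=0$. The set $\{\re\kappa\leq1/\vep\}$ is closed in $\overline\D$, so (iii) holds for large $n$ as well.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T4}]
Choose $G_n$, $k_n$, and $\nu_n$ inductively by Lemma~\ref{local}, with $\vep=2^{-n}$ and $w=|\nu_1|+\cdots+|\nu_{n-1}|$. Let $s\in B$ be a weak-star cluster point of the sequence $(1+k_1+\cdots+k_n)^{-1}$. Then $\re s\geq0$, and $|s|\leq(1+\re k_n)^{-1}$ for every $n$. Hence
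\[
|\nu_n|\bigl(\{|s|>2^{-n}\}\bigr)<2^{-n}.
\]
For each $j$, the series $\sum k_n$ converges absolutely almost everywhere with respect to $|\nu_j|$. So $|\nu_j|(\{s=0\})=0$.

By these two facts we can choose alternately numbers $t_1>t_2>\cdots>0$ and indices $n_1<n_2<\cdots$ so that the complement of
\[
\{\,l\,t_{l+1}\leq|s|\leq t_l/l\,\}
\]
has $|\nu_{n_l}|$-measure less than $1/l$. Apply Lemma~\ref{patch} with $\theta=\pi/2$, $g_0=0$, and $g_l=G_{n_l}$. We obtain $G\in B$ with $\|G\|\leq2$ and
\[
|\nu_{n_l}|\bigl(|G-G_{n_l}|\bigr)\to0.
\]
Condition (i) of Lemma~\ref{local} implies that $|\nu_n|(1-|G_n|)\to0$. Therefore
\[
\|\nu_{n_l}\|_B\to0,\qquad\nu_{n_l}(\overline G)\to1,\qquad|\nu_{n_l}|\bigl(\bigl|1-|G|\bigr|\bigr)\to0.
\]

Write $\LL=C(Y)$, and let $\nu$ be a weak-star cluster point of the $\nu_{n_l}$, regarded as measures on $Y$. Then $\nu$ annihilates $B$, it satisfies $\nu(\overline G)=1$, and it is carried by the compact set $E_0=\{y\in Y:|G(y)|=1\}$. On $E_0$ we have $1/G=\overline G$. So $1/G$ does not belong to the uniform closure of $B|E_0$. That closure therefore has a character that annihilates $G$. This character defines a point $\phi\in\M_B$ with $G(\phi)=0$ and $|f(\phi)|\leq\max_{E_0}|f|$ for all $f\in B$. Let $E$ be the image of $E_0$ in $\M_B$.

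The point $\phi$ lies outside $E$, and no function in $B$ is larger in modulus at $\phi$ than it is everywhere on $E$. Hence $\phi$ is not a generalized peak point, and $B$ is not normal. This proves Theorem~\ref{T4}.

Finally, let $A$ be a nontrivial uniform algebra on $X$. By the Stone--Weierstrass theorem $A$ is not self-adjoint. Since $A^{**}\cap C(X)=A$, neither is $A^{**}$. So Theorem~\ref{T2} follows from Theorem~\ref{T4}.
\end{proof}

\end{document}
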